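# Stokes constants and the Dunkl kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Stokes constants of the Dunkl kernel of any finite reflection group, for all multiplicities and all regular complex arguments. They are alternating sums of products of Kazhdan–Lusztig $R$-polynomials, indexed by the Bruhat chains lying on one side of a line in the Borel plane. For symmetric groups this gives the Stokes data of the $\beta$-deformed Harish-Chandra–Itzykson–Zuber integral, solving a problem of Morikawa and proving his conjecture on the nearest singularities.

## 1. Introduction

The subject of this paper is the behaviour at infinity of the Dunkl kernel of a finite reflection group $W$. Each element of $W$ contributes an exponential multiplied by a series, which is usually divergent, and these series are linked by Stokes constants. Theorem 1.1 gives a closed formula for the constants.

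Three aspects of the answer deserve mention. The constants are integer polynomials in the numbers $2i\sin\pi k_\alpha$. A single matrix, that of the $R$-polynomials, governs them for all complex values of the arguments. Finally, the arguments need only be regular: the exponents may be collinear, or even coincide.

### 1.1. Statement of results

Let $\Delta$ be a reduced root system, not necessarily crystallographic, in a Euclidean space $V$, with $\langle\alpha,\alpha\rangle=2$ for all roots. We fix positive roots $\Delta_+$, with open chamber $C$, and write $W$ for the reflection group and $w_0$ for its longest element. The inner product is extended bilinearly to $\mathfrak h=V\otimes\mathbb C$, and we put $\alpha(x)=\langle\alpha,x\rangle$. The complement of the root hyperplanes is denoted $\mathfrak h^{\rm reg}$. Let $k\colon\Delta\to\mathbb C$ be a $W$-invariant function, and set
$$c_\alpha=2i\sin\pi k_\alpha .$$

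For $x,y\in\mathfrak h^{\rm reg}$ put $u_w=\langle x,wy\rangle$. On the vector space with basis $(e_w)_{w\in W}$ consider the equation
$$\frac{dY}{dt}=\Big(U+\frac{\Omega}{t}\Big)Y,\qquad Ue_w=u_we_w,\qquad \Omega e_w=\sum_{\alpha\in\Delta_+}k_\alpha e_{s_\alpha w}.\tag{1}$$
For $k\ge0$ let $E_k(x,y)$ be the Dunkl kernel [Du, Op], and write $\delta(x)=\prod_{\alpha\in\Delta_+}\alpha(x)^{k_\alpha}$. Then $Y(t)=F(tx,y)$ solves (1), where
$$F(x,y)=\delta(x)\delta(y)\sum_{w\in W}E_k(x,wy)\,e_w .$$
When $W$ is a symmetric group, the average of the $E_k(x,wy)$ is the Harish-Chandra–Itzykson–Zuber integral with $\beta=2k$. The value $k=\frac12$ gives the integral of $\exp\operatorname{tr}(xOyO^{\sf T})$ over the orthogonal group.

For each $w$, equation (1) has a unique formal solution $e^{tu_w}\sum_{n\ge0}h^w_nt^{-n}$ with $h^w_0=e_w$. Its Borel transform $H_w(\zeta)=\sum h_n^w\zeta^n/n!$ converges near $0$ and satisfies
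$$(u_w-U-\zeta)\,H_w'(\zeta)=\Omega H_w(\zeta).\tag{2}$$
The singular points of this equation are the numbers $u_w-u_z$, for $z\in W$.

Suppose that $A=u_w-u_v$ is nonzero. A *straight path* $\gamma$ from $0$ to $A$ follows the segment $[0,A]$, and avoids each intermediate singular point by a small semicircle on one side or the other. The continuation of $H_w$ along $\gamma$ has the following form near $A$:
$$H_w(\zeta)=-\frac{\log(\zeta-A)}{2\pi i}\sum_{z:\,u_z=u_v}S^\gamma_{w,z}\,H_z(\zeta-A)+\text{holomorphic}.\tag{3}$$
The numbers $S^\gamma_{w,v}$ are the *Stokes constants*. They include the entries of all the Stokes factors of (1), and so determine its Stokes matrices. These facts are established in Sections 3.2 and 4.1.

The $R$-polynomials [KL, Lu], in the normalisation often written $\widetilde R$, are determined by $R_{w,1}=\delta_{w,1}$ and the following rule. If $s=s_\alpha$ is a simple reflection with $sv<v$ in the Bruhat order, then
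$$R_{w,v}=\begin{cases}R_{sw,sv}&\text{if }sw<w,\\ R_{sw,sv}+c_\alpha R_{w,sv}&\text{if }sw>w.\end{cases}\tag{4}$$
For a subset $I\subset W$ and elements $w\ne v$ we define
$$R^I_{w,v}=\sum_{m\ge1}(-1)^{m-1}\sum_{\substack{w=z_0<z_1<\dots<z_m=v\\ z_1,\dots,z_{m-1}\in I}}R_{z_0,z_1}R_{z_1,z_2}\cdots R_{z_{m-1},z_m}.\tag{5}$$

Multiplying $x$ and $y$ by nonzero scalars only rescales the $\zeta$-plane, and preserves the Stokes constants. Replacing $(x,y)$ by $(gx,g'y)$, with $g,g'\in W$, relabels them by $w\mapsto gwg'^{-1}$. We can therefore first arrange that $u_w-u_v>0$. We then make $\operatorname{Re}x$ and $\operatorname{Re}y$ regular by passing to $(e^{i\phi}x,e^{-i\phi}y)$, and finally move these real parts into $C$. So our main result covers every straight path.

**Theorem 1.1.** *Let $k$ be any complex multiplicity. Suppose that $\operatorname{Re}x,\operatorname{Re}y\in C$ and that $u_w-u_v$ is real and positive. Let $\gamma$ be a straight path from $0$ to $u_w-u_v$. Then*
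$$S^\gamma_{w,v}=R^{I(\gamma)}_{w,v}.$$
*Here $I(\gamma)$ is the set of $z\in W$ such that either $\operatorname{Im}(u_w-u_z)>0$, or $u_w-u_z$ lies on the open segment and $\gamma$ passes beneath it.*

In particular, if $x,y\in C$ are real and $\gamma$ passes over all the intermediate points, then $S^\gamma_{w,v}=R_{w,v}$. For complex arguments, the freedom to choose $\phi$ gives many different formulae for the same constant. Exploiting this leads to the first two parts of the next result.

**Corollary 1.2.** *Let $x,y\in\mathfrak h^{\rm reg}$.*

*(a) If $v=s_\alpha w$, and no $u_z$ with $z\ne v,w$ lies on the segment $[u_w,u_v]$, then $S^\gamma_{w,v}=2i\sin\pi k_\alpha$.*

*(b) If $u_w\neq u_v$ and $|\langle\bar x,wy-vy\rangle|>|\langle x,wy-vy\rangle|$, then $S^\gamma_{w,v}=0$ for every straight path.*

*(c) Suppose that $x,y$ are real, and fix $w$. Consider the numbers $A_\alpha=u_w-u_{s_\alpha w}$, for $\alpha\in\Delta_+$ with $k_\alpha\notin\mathbb Z$. On each real ray, the first singularity of $H_w$ is the nearest of these numbers on the ray, and there is no singularity if there is no such number. At the first singularity $A$, the sum in (3) is $\sum_{A_\alpha=A}c_\alpha H_{s_\alpha w}(\zeta-A)$. If some $k_\alpha\notin\mathbb Z$, then as $n\to\infty$*
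$$h^w_n\sim\sum_{\alpha:\ |A_\alpha|\ \rm minimal}\frac{\sin\pi k_\alpha}{\pi}\sum_{m\ge0}\frac{(n-m-1)!}{A_\alpha^{\,n-m}}\,h_m^{s_\alpha w}.$$

We also express the Dunkl kernel exactly in terms of the lateral Borel sums
$$Y^\pm_w(t)=t\,e^{tu_w}\int_0^{\infty e^{\pm i\epsilon}}e^{-t\zeta}H_w(\zeta)\,d\zeta,\qquad 0<\epsilon\ll1.\tag{6}$$
Let $k(w)$ be the sum of the multiplicities of the letters in a reduced word for $w$, and put
$$q_w=e^{i\pi k(w)},\qquad m_k=(2\pi)^{-\dim V/2}\int_Ve^{-|x|^2/2}\prod_{\alpha\in\Delta_+}|\alpha(x)|^{2k_\alpha}\,dx .$$

**Theorem 1.3.** *Suppose that $k\ge0$ and $\operatorname{Re}x,\operatorname{Re}y\in C$, and define $\delta$ using principal branches. Put $I(w)=\{z:\operatorname{Im}u_z<\operatorname{Im}u_w\}$. Then for $t>0$*
$$F(tx,y)=m_k\sum_{w\in W}\Big(q_w-\sum_{z\in I(w)}q_z\,R^{I(w)}_{z,w}\Big)\,Y^-_w(t).$$

### 1.2. Related work

The closest work is that of Morikawa [Mo], who studies (1) and (2) for the symmetric group $\mathfrak S_N$. Corollary 1.2 (c), for these groups and generic real arguments, is his Conjecture 3.1. He proves it for $N=2$, computes lateral Stokes constants for $N=3$ from a hypergeometric formula, and tests the conjecture numerically for $N=3,4$. A footnote in [Mo] reports that a language model has proposed a proof of the conjecture, which is not given there and which the author had not verified.

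Morikawa leaves open the combinatorial description of the full Stokes matrices, and the coefficients of the transseries. He also observes that complex arguments behave differently from real ones. Theorems 1.1 and 1.3 solve both problems, for complex arguments and all reflection groups. The scalar series in type $A$ were studied earlier by Hikami and Brézin [HB].

Rösler and de Jeu [RJ] found the leading asymptotics of $E_k(ix,wy)$ for real $x,y\in C$, up to constants $v_w$. They determined the constant for $w=1$, which we use to normalise Theorem 1.3. They posed the determination of the others as a problem, and these are given by (15) below. Uniform bounds for the kernel are studied in [La].

Hecke algebras and quantum groups are known to appear in related questions. Toledano Laredo and Xu [TX, Xu] obtain quantum $R$-matrices as Stokes matrices of dynamical Knizhnik–Zamolodchikov equations. By Schur–Weyl duality, the real case of Theorem 1.1 in type $A$ is in the spirit of their results. Grinberg, Vilonen and Xue [GVX], building on work of Grinberg, use Picard–Lefschetz theory to obtain Hecke algebra representations from orbits in symmetric spaces.

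The passage between (1) and (2) is classical [BJL]. The regularity of formal solutions at coalescing exponents is studied in general by Cotti, Dubrovin and Guzzetti [CDG], and we give a direct proof of the case we need.

## 2. Hecke algebras and $R$-polynomials

This section contains the algebra needed later. We factor the matrix $R=(R_{w,v})$ into elementary matrices, and interpret the sums (5) as Schur complements.

### 2.1.

Let $\mathcal H$ be the Hecke algebra of $W$, with standard basis $(T_w)$ and relations $T_s^2=c_\alpha T_s+1$ for simple reflections $s=s_\alpha$. Thus $T_sT_w=T_{sw}$ if $sw>w$, and $T_sT_w=T_{sw}+c_\alpha T_w$ otherwise. The same rules hold on the right. The coefficient of $T_1$ in $T_aT_b$ is $\delta_{ab,1}$ (see [Lu]).

**Lemma 2.1.** *We have $T_{ww_0}T_{w_0}=\sum_vR_{w,v}T_v$.*

*Proof.* Put $X_w=T_{ww_0}T_{w_0}$. The coefficient of $T_1$ in $X_w$ is $\delta_{w,1}$. If $sv<v$, then the coefficient of $T_v$ in any $X\in\mathcal H$ equals the coefficient of $T_{sv}$ in $T_sX$. Multiplication by $w_0$ reverses the Bruhat order, so $T_sX_w$ equals $X_{sw}$ if $sw<w$, and $X_{sw}+c_\alpha X_w$ if $sw>w$. Hence the coefficients of the elements $X_w$ satisfy (4). $\square$

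For $\beta\in\Delta_+$ let $B_\beta$ be the $W\times W$ matrix with entry $1$ in position $(w,ws_\beta)$ whenever $w\beta\in\Delta_+$, and zeros elsewhere. Choose a reduced word $w_0=s_{\alpha_1}\cdots s_{\alpha_r}$. Put $g_j=s_{\alpha_1}\cdots s_{\alpha_j}$ and $\beta_j=g_{j-1}\alpha_j$, so that $\beta_1,\dots,\beta_r$ is a list of the positive roots. For equal parameters, the next statement is Dyer's formula [Dy].

**Proposition 2.2.** *We have $R=(1+c_{\beta_r}B_{\beta_r})\cdots(1+c_{\beta_1}B_{\beta_1})$.*

*Proof.* Consider the column vectors $X^g$ with entries $X^g_w=T_{wg}T_{g^{-1}}$. Take $g=g_{j-1}$, $s=s_{\alpha_j}$ and $\beta=\beta_j$. Then $wgs=ws_\beta g$, and $wgs>wg$ precisely when $w\beta\in\Delta_+$. Therefore
$$X^{gs}_w=T_{wgs}T_sT_{g^{-1}}=\begin{cases}X^g_w+c_\beta X^g_{ws_\beta}&\text{if }w\beta\in\Delta_+,\\X^g_w&\text{otherwise.}\end{cases}$$
This says that $X^{g_j}=(1+c_{\beta_j}B_{\beta_j})X^{g_{j-1}}$. The entries of $X^1$ form a basis, and $X^{w_0}=RX^1$ by Lemma 2.1. $\square$

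Thus $R_{w,v}$ is a sum over certain chains from $w$ to $v$. Each step has the form $z\to zs_\beta$ with $z\beta\in\Delta_+$, and contributes a factor $c_\beta$. Every one-step chain occurs exactly once. In particular $R$ is unitriangular for the Bruhat order. Note also that for real $x,y\in C$ each step decreases $u_z$, since
$$u_z-u_{zs_\beta}=\langle x,z\beta\rangle\,\beta(y)>0.\tag{7}$$

### 2.2.

Let $M$ be a square matrix and $I$ a set of indices, with complement $I^c$, such that the block $M_{II}$ is invertible. The Schur complement is
$$M/I=M_{I^cI^c}-M_{I^cI}M_{II}^{-1}M_{II^c}.$$
Carrying out Gaussian elimination in two stages gives the rule $(M/I)/I'=M/(I\cup I')$.

**Lemma 2.3.** *Let $I\subset W$.*

*(a) For distinct $w,v\notin I$ we have $(R/I)_{w,v}=R^I_{w,v}$. For $z\in I$ and $v\notin I$ we have $(R_{II}^{-1}R_{II^c})_{z,v}=R^I_{z,v}$.*

*(b) Suppose that $W=I\sqcup J\sqcup K$ and $R=L\Sigma Q$, where $L$ is block lower triangular, $\Sigma$ is block diagonal, $Q$ is block upper triangular, and $L_{JJ}=Q_{JJ}=1$. Then*
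$$\Sigma_{JJ}=(R/I)_{JJ},\qquad Q_{II}^{-1}Q_{IJ}=R_{II}^{-1}R_{IJ}.$$

*Proof.* For (a), expand $R_{II}^{-1}$ as the finite sum $\sum_{j\ge0}(1-R_{II})^j$. For (b), use the identities
$$R_{II}=L_{II}\Sigma_{II}Q_{II},\qquad R_{IJ}=L_{II}\Sigma_{II}Q_{IJ},$$
$$R_{JI}=L_{JI}\Sigma_{II}Q_{II},\qquad R_{JJ}=L_{JI}\Sigma_{II}Q_{IJ}+\Sigma_{JJ}.\qquad\square$$

## 3. Tube domains

We now let $x$ and $y$ vary. The aim is to construct bases of solutions whose asymptotics are valid throughout a product of two tube domains, and to show that neighbouring bases are related by the elementary matrices of Section 2.

### 3.1.

Put $\mathcal X=\mathfrak h^{\rm reg}\times\mathfrak h^{\rm reg}$. Define $\lambda_\alpha e_w=e_{s_\alpha w}$ and $\rho_\alpha e_w=e_{ws_\alpha}$, so that $\Omega=\sum k_\alpha\lambda_\alpha=\sum k_\alpha\rho_\alpha$, the sums being over $\Delta_+$. On $\mathcal X$ consider the system
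$$d\Phi=(dU+\omega)\Phi,\qquad\omega=\sum_{\alpha\in\Delta_+}k_\alpha\big(\lambda_\alpha\,d\log\alpha(x)+\rho_\alpha\,d\log\alpha(y)\big).\tag{8}$$
The two halves of $\omega$ commute, and each defines Cherednik's flat connection [Ch]. Hence $\omega\wedge\omega=0$. We have
$$u_w-u_{s_\alpha w}=\alpha(x)\,\alpha(wy)\neq0 .$$
So the entry $\omega_{v,w}$ equals $k_\alpha\,d\log(u_w-u_v)$ if $v=s_\alpha w$, and vanishes otherwise. It follows that $dU\wedge\omega+\omega\wedge dU=0$, and (8) is integrable.

If $\Phi$ solves (8) near $(x,y)$, then $\Phi(tx,y)$ and $\Phi(x,ty)$ both solve (1), and therefore coincide. If $\Phi(x,y)$ is a solution of (8), then so is $\rho_\beta\Phi(x,s_\beta y)$.

### 3.2.

The coefficients of a formal solution of (1) satisfy
$$(u_w-U)h^w_{n+1}=(n+\Omega)h^w_n,\tag{9}$$
which is equivalent to (2). Let $\Pi$ be the coordinate projection onto the kernel of $u_w-U$. Then $\Pi\Omega\Pi=0$, because $u_z\ne u_{s_\alpha z}$. So (9) determines $(1-\Pi)h^w_{n+1}$ from $h_n^w$, and also gives $n\Pi h^w_n=-\Pi\Omega(1-\Pi)h^w_n$. This proves uniqueness. Existence, with good dependence on $(x,y)$, is the content of the next lemma.

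Fix $w$, and put $\nabla=d-\omega$ and $\theta=du_w-dU$. As operators on vector-valued forms these satisfy $\nabla^2=0$ and $\nabla\theta=-\theta\nabla$. The matrix $\theta$ is diagonal. For $v\neq w$ its entry $\theta_v=d(u_w-u_v)$ vanishes nowhere on $\mathcal X$, since $wy\ne vy$.

**Lemma 3.1.** *The coefficients $h^w_n$ exist and are holomorphic on $\mathcal X$. The series $H_w$ is holomorphic on a neighbourhood of $\{0\}\times\mathcal X$, and satisfies*
$$\theta\,\partial_\zeta H_w+\nabla H_w=0.\tag{10}$$

*Proof.* We construct holomorphic functions $h_n$, homogeneous of degree $-n$ in $x$, such that
$$\theta h_n=-\nabla h_{n-1},\qquad(\nabla h_n)_w=0.$$
We start from $h_{-1}=0$ and $h_0=e_w$.

Given $h_n$, we have $\theta\wedge\nabla h_n=\nabla^2h_{n-1}=0$. So for $v\neq w$ the form $(\nabla h_n)_v$ is a holomorphic multiple of $\theta_v$. There is therefore a unique $h$ with $h_w=0$ and $\theta h=-\nabla h_n$. It is homogeneous of degree $-n-1$.

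In the same way $\theta\wedge\nabla h=0$. Hence for $v\ne w$ both $(\nabla h)_v$ and $\omega_{w,v}$ are multiples of $\theta_v$. The $w$-component of the identity $\nabla^2h=0$ now shows that the form $\eta=(\omega h)_w$ is closed. Contracting with the Euler field in $x$ and using homogeneity, we get
$$\eta=df,\qquad f=-(\Omega h)_w/(n+1).$$
We set $h_{n+1}=h+fe_w$. Contracting $\theta h_{n+1}=-\nabla h_n$ with the same Euler field gives (9), so $h_n=h_n^w$.

For convergence, take $p\in\mathcal X$. Choose a constant vector field $\xi$, and a closed polydisc in $\mathcal X$ of radius $a\le 1$ about $p$, on which $\theta_v(\xi)\neq0$ for all $v\ne w$. Write $\|\cdot\|_b$ for the supremum on the concentric polydisc of radius $b$. The construction and Cauchy's inequality give a constant $M$ with
$$\|h_{n+1}\|_{b-\epsilon}\le (M/\epsilon)\,\|h_n\|_b\qquad(0<\epsilon<b\le a,\ n\geq 0).$$
Taking $n$ steps of size $a/2n$ gives $\|h_n\|_{a/2}\le(2Mn/a)^n$. So $H_w$ converges near $(0,p)$, and (10) holds term by term. $\square$

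### 3.3.

We say that a solution $Y$ of (1) has *type $w$* if $e^{-tu_w}Y(t)\to e_w$ as $t\to+\infty$. A solution $\Phi$ of (8) has *type $w$ at $(x,y)$* if the solution $\Phi(tx,y)$ of (1), continued to all $t>0$, has type $w$.

**Lemma 3.2.** *Suppose that $Y_v$ has type $v$ for every $v\in W$. Then the $Y_v$ form a basis of solutions of (1). Moreover $\sum a_vY_v$ has type $w$ if and only if $a_w=1$, and $a_v=0$ for all $v\neq w$ with $\operatorname{Re}u_v\ge\operatorname{Re}u_w$.*

*Proof.* Suppose the $a_v$ are not all zero, and let $\mu$ be the largest value of $\operatorname{Re}u_v$ with $a_v\ne0$. Then
$$e^{-t\mu}\sum_va_vY_v(t)=\sum_{\operatorname{Re}u_v=\mu}a_ve^{it\operatorname{Im}u_v}e_v+o(1).$$
Both claims follow because the $e_v$ are linearly independent. $\square$

**Lemma 3.3.** *Every $p\in\mathcal X$ has a neighbourhood carrying solutions $(\Phi_w)_{w\in W}$ of (8) such that $\Phi_w$ has type $w$ at every point of the neighbourhood.*

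*Proof.* Choose $|\phi|<\pi/2$ such that the open ray of argument $\phi$ contains no number $u_w(p)-u_v(p)$. By Lemma 3.1 there is $a>0$ such that $H_w(\zeta;p')$ is holomorphic for $|\zeta|<2a$ and $p'$ near $p$.

For $p'$ close enough to $p$, the matrix $(u_w-U-\zeta)^{-1}$ is uniformly $O(|\zeta|^{-1})$ on the part $|\zeta|\ge a$ of the ray. So (2) continues $H_w$ along the ray, holomorphically in $p'$ and with uniform polynomial growth. The identity (10) persists. Put
$$\Phi_w(p')=e^{u_w}\int_0^{\infty e^{i\phi}}e^{-\zeta}H_w(\zeta;p')\,d\zeta .$$
Then by (10)
$$(d-dU-\omega)\Phi_w=e^{u_w}\int e^{-\zeta}\,\theta\,(H_w-\partial_\zeta H_w)\,d\zeta=e^{u_w}\theta e_w=0 .$$

Integration by parts and (2) show that $te^{tu_w}\int e^{-t\zeta}H_w\,d\zeta$ solves (1). It takes the value $\Phi_w(p')$ at $t=1$, and it has type $w$ by Watson's lemma. $\square$

### 3.4.

For each chamber $D\subset V$ define the convex domain
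$$\mathcal T_D=\{(x,y):\operatorname{Re}x\in C,\ \operatorname{Im}y\in D\}\subset\mathcal X .$$
It is cut into many pieces by the hypersurfaces $\operatorname{Re}u_v=\operatorname{Re}u_w$. The central point of our argument is that one basis works on all of them.

**Proposition 3.4.** *For each $w$ there is a unique solution $\Phi^D_w$ of (8) on $\mathcal T_D$ which has type $w$ at every point.*

*Proof.* On the subset $C\times iD$ all the $u_v$ are imaginary. By Lemmas 3.2 and 3.3 there is exactly one solution of type $w$ at each point of this subset, and it is locally independent of the point. Since $C\times iD$ is connected and $\mathcal T_D$ is simply connected, we obtain a unique solution $\Phi^D_w$ on $\mathcal T_D$ having type $w$ along $C\times iD$. By Lemma 3.3 it has type $w$ on a neighbourhood of this subset.

Now take any point $p=(x'+ix'',y'+iy'')$ of $\mathcal T_D$, with $x',x'',y',y''\in V$. Consider the path
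$$p_s=(x'+isx'',\ sy'+iy'')\in\mathcal T_D,\qquad0\le s\le1,$$
which joins $C\times iD$ to $p$. For every $v$ we have $\operatorname{Re}u_v(p_s)=s\operatorname{Re}u_v(p)$. So the condition in Lemma 3.2 is the same for all $s\in(0,1]$.

Expanding $\Phi^D_w$ in the local bases of Lemma 3.3, we see that the set of $s\in(0,1]$ for which it has type $w$ at $p_s$ is both open and closed. This set contains all small $s$, and so it contains $s=1$. $\square$

By uniqueness we have the symmetry
$$\rho_\beta\,\Phi^D_w(x,s_\beta y)=\Phi^{s_\beta D}_{ws_\beta}(x,y).\tag{11}$$
We write $\Phi^D$ for the column whose entries are the solutions $\Phi^D_w$.

### 3.5.

Let $D$ and $D'=s_\beta D$ be adjacent chambers, where $\beta\in\Delta_+$ is positive on $D$. Let $\mathcal Z\subset\mathcal X$ be the convex domain where $\operatorname{Re}x\in C$, $\operatorname{Re}\beta(y)>0$, and $\operatorname{Im}y$ lies in the interior of $\overline D\cup\overline{D'}$. Both $\Phi^D$ and $\Phi^{D'}$ continue to $\mathcal Z$.

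**Proposition 3.5.** *On $\mathcal Z$ we have $\Phi^{D'}=(1+c_\beta B_\beta)\,\Phi^D$.*

*Proof.* Write $\Phi^{D'}=M\Phi^D$ with $M$ constant. Fix $x\in C$, and a point $y_0$ in the relative interior of the common wall of $D$ and $D'$.

We first locate the nonzero entries of $M$. Take $y'\in V$ with $\beta(y')>0$, such that the numbers $\langle x,wy'\rangle$ are distinct. These numbers are the real parts of the $u_w$ at the point $(x,y'+iy_0)\in\mathcal Z$, which lies on the boundary of both $\mathcal T_D$ and $\mathcal T_{D'}$. By Lemma 3.2, both $\Phi^D$ and $\Phi^{D'}$ are unitriangular with respect to the local basis of Lemma 3.3 at this point. Hence $M_{w,w}=1$, and if $M_{w,v}\neq0$ with $v\ne w$ then
$$\langle w^{-1}x-v^{-1}x,\,y'\rangle>0 .$$
This holds for a dense set of $y'$ in the half-space $\beta>0$. So $w^{-1}x-v^{-1}x=b\beta$ for some $b>0$. Comparing the lengths of $w^{-1}x$ and $v^{-1}x$ gives $b=\langle x,w\beta\rangle$. Thus $v=ws_\beta$ and $w\beta\in\Delta_+$.

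To evaluate these entries, restrict (8) to the line $y=iy_0+\frac12 z\beta$, with $z$ small. We obtain an equation
$$\frac{d\Phi}{dz}=\Big(\frac{k_\beta\rho_\beta}{z}+\text{holomorphic}\Big)\Phi .$$
The operator $(\tau\Phi)(z)=\rho_\beta\Phi(e^{i\pi}z)$ acts on its solutions over the universal cover of the punctured disc.

If $2k_\beta\notin\mathbb Z$, there is a unique fundamental matrix $G(z)z^{k_\beta\rho_\beta}$ with $G$ holomorphic and $G(0)=1$. Uniqueness gives $\rho_\beta G(-z)=G(z)\rho_\beta$. In this basis $\tau$ therefore has matrix
$$\rho_\beta e^{i\pi k_\beta\rho_\beta}=\rho_\beta\cos\pi k_\beta+i\sin\pi k_\beta ,$$
and it follows that $\tau^2=c_\beta\tau+1$. This relation holds for all $k$, because parallel transport depends continuously on $k$.

The domains $\mathcal T_D$, $\mathcal Z$ and $\mathcal T_{D'}$ correspond to $\arg z$ in $(0,\pi)$, $(-\frac\pi2,\frac\pi2)$ and $(-\pi,0)$ respectively. So (11) says that $\tau\Phi^D_w=\Phi^{D'}_{ws_\beta}$. For $w\beta\in\Delta_+$ we get
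$$\tau\Phi^D_w=\Phi^D_{ws_\beta},\qquad\tau\Phi^D_{ws_\beta}=\Phi^D_w+M_{w,ws_\beta}\Phi^D_{ws_\beta}.\tag{12}$$
The quadratic relation now forces $M_{w,ws_\beta}=c_\beta$. $\square$

The convex domain
$$\mathcal P=\{(x,y):\operatorname{Re}x,\operatorname{Re}y\in C\}\subset\mathcal X$$
meets every $\mathcal T_D$, so every $\Phi^D$ continues to it. Inside $\mathcal P$ we can cross the walls of the gallery $C,g_1C,\dots,g_rC=-C$, and each crossing takes place in the corresponding domain $\mathcal Z$. Propositions 2.2 and 3.5 then give
$$\Phi^{-C}=R\,\Phi^C\qquad\text{on }\mathcal P.\tag{13}$$

## 4. Stokes constants

In this section we prove the results of the Introduction. For complex arguments the bases $\Phi^{\pm C}$ need not consist of Borel sums. However, they differ from the lateral Borel sums by matrices which are triangular in opposite senses. The Stokes factor is therefore the middle term in a Gauss decomposition of $R$.

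### 4.1.

Fix $(x,y)\in\mathcal X$. We begin by justifying (3). Let $\Pi$ be the coordinate projection onto the span of the $e_z$ with $u_w-u_z=A$. The residue of (2) at $A$ is $N=-\Pi\Omega$, and $N^2=0$ since $\Pi\Omega\Pi=0$. So there is a fundamental matrix
$$G(\zeta)\big(1+N\log(\zeta-A)\big),$$
with $G$ holomorphic and $G(A)=1$.

It follows that a solution holomorphic at $A$ is determined by its value there. It also follows that in any solution the coefficient of the logarithm is a holomorphic solution, whose value at $A$ lies in the image of $\Pi$. The functions $H_z(\zeta-A)$, for $u_w-u_z=A$, are holomorphic solutions with values $e_z$. This gives (3).

Now consider a horizontal line in $\mathbb C$, and let $J$ be the set of $z$ such that $u_z$ lies on it. By a *fibre* we mean a fibre of the map $z\mapsto u_z$. For a union of fibres $I'\subset J$ we define a $J\times J$ matrix $S^{I'}$ as follows. If $u_w-u_v\le0$, then $S^{I'}_{w,v}=\delta_{w,v}$. Otherwise $S^{I'}_{w,v}=S^\gamma_{w,v}$, where $\gamma$ passes under the intermediate points indexed by $I'$ and over the others.

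**Lemma 4.1.** *(a) For $w\in J$ we have $Y^+_w=\sum_{v\in J}S^\varnothing_{w,v}Y^-_v$.*

*(b) On $J\setminus I'$ we have $S^{I'}=S^\varnothing/I'$.*

*Proof.* Let $Z$ be a fibre, giving a singular point $A>0$ of (2). Continue $H_w$ up to $A$ along a straight path $\gamma$, and then beyond it. By (3), the continuation passing over $A$ exceeds the one passing under $A$ by
$$\sum_{z\in Z}S^\gamma_{w,z}H_z(\zeta-A).\tag{14}$$

For (a), take $t>0$ and move the contours in (6) onto the real axis, with small detours. Change the lower contour into the upper one a point at a time, starting nearest the origin. The logarithmic singularities are integrable, so by (14) the step at $Z$ adds $\sum_{z\in Z}S^\varnothing_{w,z}Y_z^-$.

For (b), let $Z$ be a fibre disjoint from $I'$, and take $w,v\notin Z$. If $Z$ lies strictly between $w$ and $v$, then continuing (14) to $u_w-u_v$ gives
$$S^{I'\cup Z}_{w,v}=S^{I'}_{w,v}-\sum_{z\in Z}S^{I'}_{w,z}S^{I'}_{z,v}.$$
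Otherwise this identity is trivial. Since the block $S^{I'}_{ZZ}$ is the identity, the right-hand side is an entry of $S^{I'}/Z$. The result follows by induction on the number of fibres in $I'$. $\square$

### 4.2.

*Proof of Theorem 1.1.* Take $(x,y)\in\mathcal P$. Continue the solutions $\Phi^{\pm C}_z(x,ty)$ of (1) from $t=1$ to the sector $|\arg t|\le\pi/2$.

The point $(x,\pm iy)$ lies in $\mathcal T_{\pm C}$. We claim that at this point the continuation of $\Phi^{\pm C}$ agrees with the solution of Proposition 3.4. This is clear if $y$ is real, since the interior of the arc $(x,e^{\pm i\phi}y)$, $0\le\phi\le\pi/2$, then lies in $\mathcal P\cap\mathcal T_{\pm C}$. In general, shrinking $\operatorname{Im}y$ to zero gives a homotopy of arcs in $\mathcal X$, whose two endpoints stay in $\mathcal P$ and $\mathcal T_{\pm C}$ respectively. The claim follows, and so
$$e^{-tu_z}\,\Phi^{\pm C}_z(x,ty)\to e_z\qquad\text{as }t\to\pm i\infty .$$

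The integral defining $Y_z^\mp$ converges on the ray $\arg t=\pm\pi/2$, and by Watson's lemma it has the same asymptotics there. We apply Lemma 3.2 at the points $(x,-iy)$ and $(x,iy)$, where the real parts of the exponents are $\operatorname{Im}u_z$ and $-\operatorname{Im}u_z$ respectively. Together with Lemma 4.1 (a) this gives
$$\Phi^{-C}=L\,Y^+,\qquad Y^+=\Sigma\,Y^-,\qquad Y^-=Q\,\Phi^C .$$
The three matrices have diagonal entries equal to $1$. An off-diagonal entry in position $(z,z')$ can be nonzero only if

- $\operatorname{Im}u_{z'}<\operatorname{Im}u_z$, in the case of $L$;
- $\operatorname{Im}u_{z'}=\operatorname{Im}u_z$, in the case of $\Sigma$;
- $\operatorname{Im}u_{z'}>\operatorname{Im}u_z$, in the case of $Q$.

By (13) we have $R=L\Sigma Q$.

Let $I,J,K$ be the sets of $z$ for which $\operatorname{Im}u_z$ is respectively smaller than, equal to and larger than $\operatorname{Im}u_w$. Lemma 2.3 (b) gives
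$$S^\varnothing=\Sigma_{JJ}=(R/I)_{JJ}.$$
We have $I(\gamma)=I\cup I'$, where $I'\subset J$ indexes the points under which $\gamma$ passes. By Lemmas 4.1 (b) and 2.3 (a),
$$S^\gamma_{w,v}=\big((R/I)/I'\big)_{w,v}=\big(R/I(\gamma)\big)_{w,v}=R^{I(\gamma)}_{w,v}.\qquad\square$$

### 4.3.

*Proof of Corollary 1.2.* (a) The hypothesis is an open condition on $(x,y)$. Under it no singular point of (2) approaches the segment, apart from its two endpoints, so $S^\gamma_{w,v}$ varies continuously. We may therefore assume that $\beta(x)/\alpha(x)\notin\mathbb R$ for all roots $\beta\ne\pm\alpha$.

Rescale $x$ and $y$ so that $\alpha(x)=e^{i\phi}$ and $\alpha(wy)=e^{-i\phi}$. Then $u_w-u_v=1$. When $\phi=\pi/2$, the vector $\operatorname{Re}x$ lies on $\alpha^\perp$ and on no other root hyperplane. For $\phi$ slightly smaller, $\operatorname{Re}x$ and $\operatorname{Re}y$ are regular, $\alpha^\perp$ is a wall of the chamber containing $\operatorname{Re}x$, and $\alpha$ is positive on both $\operatorname{Re}x$ and $w\operatorname{Re}y$.

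After we move the real parts into $C$, the root $\alpha$ is simple and $w^{-1}\alpha\in\Delta_+$. So $v=s_\alpha w$ covers $w$ in the Bruhat order. The sum (5) has the single term $R_{w,s_\alpha w}$, which equals $c_\alpha$ by (4).

(b) The hypothesis is invariant under rescaling, so we can assume that $u_w-u_v>0$. Suppose that $S^\gamma_{w,v}\ne0$, and put $\eta=wy-vy$. For all $\phi$ outside a discrete set, Theorem 1.1 applies to $(e^{i\phi}x,e^{-i\phi}y)$ after relabelling. It shows that the relabelled elements satisfy $w<v$. By (7) we obtain
$$0<2\big\langle\operatorname{Re}(e^{i\phi}x),\operatorname{Re}(e^{-i\phi}\eta)\big\rangle=\langle x,\eta\rangle+\operatorname{Re}\big(e^{-2i\phi}\langle\bar x,\eta\rangle\big).$$
Varying $\phi$ gives $|\langle\bar x,\eta\rangle|\le\langle x,\eta\rangle$, contrary to the hypothesis.

(c) Replacing $x$ by $-x$ exchanges the two rays, so it suffices to treat the positive one. After relabelling we have $x,y\in C$, and then $S^\varnothing_{w,v}=R_{w,v}$.

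Let $A$ be the smallest positive $A_\alpha$, or $\infty$ if there is none. Expand $R_{w,v}$, for $v\neq w$, as a sum over chains using Proposition 2.2. In a chain with nonzero weight, the first step decreases $u_z$ by at least $A$, and by (7) any later step decreases it further.

Hence $R_{w,v}=0$ if $u_w-u_v<A$, and $H_w$ is holomorphic along $[0,A)$. If $u_w-u_v=A$ then only one-step chains contribute, which gives the stated singular part. It is nonzero, because the vectors $H_z(0)=e_z$ are independent.

All singular points of (2) are real, so we have found every singularity on the circle of convergence. The expansion of $h^w_n$ follows by Darboux's method, since for $n>m$ the $n$th derivative at $0$ of $\frac1{m!}(\zeta-A)^m\log(1-\zeta/A)$ is $-(n-m-1)!\,A^{m-n}$. $\square$

**Example.** Let $W=\mathfrak S_3$ and $c=2i\sin\pi k$. The polynomial $R_{1,v}$ equals $c$, $c^2$ or $c+c^3$, according as $v$ has length $1$, $2$ or $3$. These are the values found in [Mo, Table 2].

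For a complex example, take $x=(1,e^{2\pi i/3},e^{4\pi i/3})$ and $y=\bar x$. Let $w=1$, and let $v$ be the three-cycle with $u_v=3e^{2\pi i/3}$. All three odd permutations have $u_z=0$. Multiplying both $x$ and $y$ by $e^{i\pi/12}$ makes $u_w-u_v$ positive. After the real parts are sorted, $w$ becomes a simple reflection and $v$ becomes $w_0$. Both elements strictly between them belong to $I(\gamma)$, so
$$S^\gamma_{w,v}=c^2-2c^2=-c^2 .$$
Thus for complex arguments the first singularity on a ray need not come from a reflection, as was noticed in [Mo].

### 4.4.

It remains to locate the Dunkl kernel in the space of solutions. For $k\geq 0$ the function $E_k(x,y)$ is entire, symmetric in $x$ and $y$, and invariant under the diagonal action of $W$. It satisfies
$$\partial_\xi E_k(x,y)+\sum_{\alpha\in\Delta_+}k_\alpha\frac{\alpha(\xi)}{\alpha(x)}\big(E_k(x,y)-E_k(s_\alpha x,y)\big)=\langle\xi,y\rangle E_k(x,y),$$
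where the derivative is taken in $x$ (see [Op, RJ]). These properties show that $F$ solves (8). Principal branches define it on $\mathcal P\cup\mathcal T_C$.

We shall also use the following result of Rösler and de Jeu [RJ, Section 1]. For $x,y\in C$ the limits
$$v_w=\lim_{t\to+\infty}\delta(tx)\delta(y)\,e^{-it\langle x,wy\rangle}E_k(itx,wy)$$
exist, and $v_1=e^{-i\pi k(w_0)/2}\,m_k$.

*Proof of Theorem 1.3.* Write $F=\sum_wa_w\Phi^C_w$. Let $\beta$ be a simple root, and consider the operator $\tau$ from the proof of Proposition 3.5, with $D=C$.

The reflection $s_\beta$ permutes $\Delta_+\setminus\{\beta\}$. So on the line used in that proof we have $F=z^{k_\beta}f(z)$, where $f$ is holomorphic at $0$ and $\rho_\beta f(-z)=f(z)$. Thus $\tau F=e^{i\pi k_\beta}F$. Comparing coefficients by means of (12) gives $a_{ws_\beta}=e^{i\pi k_\beta}a_w$ whenever $ws_\beta>w$. Hence $a_w=q_wa_1$.

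For $x,y\in C$, all exponents at the point $(x,iy)$ are imaginary, and $\delta(iy)=e^{i\pi k(w_0)/2}\delta(y)$. Since $\Phi^C_w$ has type $w$ at this point, we get $a_w=e^{i\pi k(w_0)/2}v_w$. Therefore $a_w=m_kq_w$. In passing we have shown that
$$v_w=m_k\,e^{i\pi\left(k(w)-k(w_0)/2\right)}.\tag{15}$$

Finally take $(x,y)\in\mathcal P$, and write $F(tx,y)=\sum_w b_wY^-_w(t)$. In the notation of Section 4.2, the row vectors $a$ and $b$ satisfy $a=bQ$. Fix $w$, and take $I=I(w)$ and $J$ as in that section. Then $a_I=b_IQ_{II}$ and $a_J=b_IQ_{IJ}+b_J$. By Lemma 2.3 (b),
$$b_J=a_J-a_IR_{II}^{-1}R_{IJ}.$$
By Lemma 2.3 (a), the $w$-component of this identity is the required formula. $\square$
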